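# A Short Proof of Optimality and Convergence for Load Coupling in Multi-cell NOMA

Claude

*Autonomous unpublished manuscript*

**Abstract**—In multi-cell non-orthogonal multiple access (NOMA), the resource consumed in one cell sets the interference in the others, which couples all power splits and user pairs. You *et al.* showed that every monotone cost of the cell loads is nevertheless minimized at one fixed point, reached by repeatedly optimizing each cell on its own. We give a short, elementary proof of this theorem. It rests on one comparison: if interference plus noise grows by a factor of at most $t\ge 1$ at every user, then so does the minimum load of every cell. The feasibility criterion, uniqueness, optimality, and linear convergence with an explicit factor all follow, without the theory of standard interference functions. Within a cell, Jensen's inequality reduces the problem to one scalar equation per pair, followed by a matching.

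**Index Terms**—NOMA, multi-cell, load coupling, fixed point

## I. Introduction

NOMA lets several users occupy one resource block (RB) and separates their signals by successive interference cancellation (SIC). With multiple cells, the RBs used in one cell interfere with all the others. The load-coupling model, analyzed for orthogonal access in [4], describes this by scaling a cell's interference by its *load*, the proportion of RBs it uses. Reference [2] carries the model over to NOMA with finitely many power splits. In [1], You, Yuan, Lei, Sun, Chatzinotas, and Ottersten optimize continuous power splits, user pairs, and RB allocation jointly. Their main theorem identifies the optimum with the fixed point of a map $\mathbf f$ of single-cell optima, which their algorithm M-Cell computes by iteration. The theorem is proved for pairs whose decoding order does not depend on interference. Reference [3] lifts this restriction by an exchange argument over decoding orders.

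All three NOMA papers verify that $\mathbf f$ is a standard interference function (SIF) and then import uniqueness and convergence from Yates [5]. In [1], evaluating $\mathbf f$ further takes two bisection searches and a three-case geometric analysis for each pair, and the linear rate is referred to nonlinear Perron–Frobenius theory [6]. The rate does need its own argument, since SIF iterations can converge sublinearly [7, Example 2]. Reference [8] supplies one for positive concave maps, using Thompson's metric.

## II. Main Results

We prove the theorem of [1] in full, for any set of candidate pairs. The problem is feasible exactly when $\mathbf f$ has a fixed point within the load limit. That point is optimal for every monotone cost, and it is the only optimal load for a strictly monotone cost. The iteration converges to it linearly from every starting point (Theorem 2). Each iteration takes polynomial time (Theorem 1).

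Two observations shorten the proof.

First, we write the power needed for given rates as an integral that does not refer to the decoding order. Its convexity replaces the case analysis of [1]. Its monotonicity replaces the exchange argument of [3].

Second, we compare load vectors through the *interference plus noise* they produce. A relative error in this quantity passes through $\mathbf f$ without growing. A relative error in the loads shrinks when the fixed noise is added. The resulting inequality gives the fixed-point equation, uniqueness, and the rate at once. No fixed-point theorem, concavity of $\mathbf f$, or linear programming duality is used. The only non-elementary result we invoke is that a maximum weight matching can be found in polynomial time [9], and it serves only for the running time.

Several ingredients come from earlier work. The reduction to matching and the rescaling of RB shares are from [1]. The power formula (7) appears in [1] and [3], and integration over noise levels is in the spirit of [10]. That superposition is at least as good as time sharing is classical [11]. The increasing iteration from zero is used in [5], and weighted maximum norms in [7]. In [8], a contraction factor is obtained from the positive value of a concave map at zero. We apply that idea to the affine interference-plus-noise function instead of $\mathbf f$.

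## III. Cell Load Modeling

### A. Downlink Rates

Let $\mathcal C=\{1,\dots,n\}$ be the set of cells and $\mathcal J_i$ the set of user equipments (UEs) of cell $i$. Cell $i$ transmits with power $p_i>0$ per RB and has load $\rho_i$. UE $j$ has demand $d_j>0$. UEs without demand and cells without UEs need no resource and are left out. The gain from cell $\ell$ to UE $j$ is $g_{\ell j}\ge0$, and it is positive for the serving cell. The noise power is $\sigma^2>0$. Inequalities and absolute values of vectors are taken elementwise.

The normalized interference plus noise of $j\in\mathcal J_i$ is

$$
w_j(\boldsymbol\rho)=\frac{1}{g_{ij}}\Big(\sigma^2+\sum_{\ell\ne i}p_\ell\, g_{\ell j}\,\rho_\ell\Big). \tag{1}
$$

A *group* $u$ is a single UE or a pair of UEs of one cell $i$. A *power split* divides $p_i$ into non-negative parts $q_j$, $j\in u$. A single UE has rate $c_{j\{j\}}=\log(1+p_i/w_j)$. In a pair $u=\{\oplus,\ominus\}$, UE $\oplus$ performs SIC, and the rates are

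$$
c_{\oplus u}=\log\Big(1+\frac{q_\oplus}{w_\oplus}\Big),\qquad
c_{\ominus u}=\log\Big(1+\frac{q_\ominus}{q_\oplus+w_\ominus}\Big). \tag{2}
$$

### B. Decoding Order

The UEs of a pair are labeled so that $w_\oplus\le w_\ominus$, with ties broken arbitrarily. The labels may therefore change with $\boldsymbol\rho$. Reference [1] admits only pairs with $g_{i\oplus}\ge g_{i\ominus}$ and $g_{\ell\oplus}/g_{i\oplus}\le g_{\ell\ominus}/g_{i\ominus}$ for all $\ell\neq i$. By (1), such pairs have $w_\oplus\le w_\ominus$ at every load, so that setting is included.

## IV. Problem Formulation

Let $\mathcal U_i$ be any set of candidate pairs in cell $i$. The cell selects a set $\mathcal M\subseteq\mathcal U_i$ of disjoint pairs. Its set of groups $\mathcal G$ consists of these pairs and all its single UEs, so a paired UE may also have RBs of its own.

An *allocation of cell $i$ at $\boldsymbol\rho$* consists of $\mathcal M$ together with a power split and an RB share $x_u\ge0$ for each $u\in\mathcal G$, such that

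$$
\sum_{u\in\mathcal G:\ j\in u}c_{ju}\,x_u\ \ge\ d_j,\qquad j\in\mathcal J_i, \tag{3}
$$

where the rates are evaluated at $\mathbf w(\boldsymbol\rho)$. The load of the allocation is $\sum_{u\in\mathcal G}x_u$.

Let $\bar\rho\le1$ be the load limit and $\bar{\boldsymbol\rho}=[\bar\rho,\dots,\bar\rho]$. We call $\boldsymbol\rho$ *achievable* if $\mathbf 0\le\boldsymbol\rho\le\bar{\boldsymbol\rho}$ and every cell $i$ has an allocation at $\boldsymbol\rho$ with load $\rho_i$. The problem of [1] is

$$
[\mathrm{MinF}]\qquad \min\ F(\boldsymbol\rho)\quad\text{s.t. } \boldsymbol\rho \text{ is achievable}. \tag{4}
$$

The cost $F$ is monotone: $\boldsymbol\rho\le\boldsymbol\rho'$ implies $F(\boldsymbol\rho)\le F(\boldsymbol\rho')$. It is *strictly monotone* if this inequality is strict whenever also $\boldsymbol\rho\ne\boldsymbol\rho'$.

In [1], the set $\mathcal M$ is encoded by binary variables $y_u$ with $x_u\le y_u$. The implied bound $x_u\le1$ is redundant in (4), since $\bar\rho\le1$.

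## V. Optimization within a Cell

For $\boldsymbol\rho\ge\mathbf 0$, define $\mathbf f=[f_1,\dots,f_n]$ by

$$
f_i(\boldsymbol\rho)=\inf\{\text{load of an allocation of cell } i \text{ at } \boldsymbol\rho\}. \tag{5}
$$

As in the per-pair problem solved by the algorithm of [1], the shares have no upper bound here. Imposing $x_u\le1$ could only raise values of $f_i$ that already exceed $1$, so the condition $\boldsymbol\rho=\mathbf f(\boldsymbol\rho)\le\bar{\boldsymbol\rho}$ is the same either way.

### A. Power Needed for Given Rates

For a group $u$ and rates $\mathbf r=(r_j)_{j\in u}\ge\mathbf 0$, let

$$
P_u(\mathbf r,\mathbf w)=\int_0^\infty\Big[\exp\Big(\sum_{j\in u:\ w_j>z}r_j\Big)-1\Big]\,dz. \tag{6}
$$

This function has the following properties.

- **(P1)** $P_u$ is convex and nondecreasing in $\mathbf r$, and $P_u(\mathbf 0,\mathbf w)=0$.
- **(P2)** $P_u$ is nondecreasing in $\mathbf w$, and $P_u(\mathbf r,t\mathbf w)=tP_u(\mathbf r,\mathbf w)$ for $t>0$.

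The last identity is the substitution $z\mapsto tz$. The other claims hold for the integrand at each $z$.

**Lemma 1.** *A group $u$ of cell $i$ has a power split giving rates at least $\mathbf r$ if and only if $P_u(\mathbf r,\mathbf w)\le p_i$.*

*Proof.* By (2), the only powers that give a pair exactly the rates $\mathbf r$ are $q_\oplus=w_\oplus(e^{r_\oplus}-1)$ and $q_\ominus=(q_\oplus+w_\ominus)(e^{r_\ominus}-1)$. Their sum is

$$
w_\oplus\big(e^{r_\oplus+r_\ominus}-1\big)+(w_\ominus-w_\oplus)\big(e^{r_\ominus}-1\big). \tag{7}
$$

This equals $P_u(\mathbf r,\mathbf w)$, as one sees by cutting the integral at $w_\oplus$ and $w_\ominus$. For a single UE, the power and the integral both equal $w_j(e^{r_j}-1)$.

If $P_u(\mathbf r,\mathbf w)\le p_i$, use these powers and give the remainder to $\ominus$, or to the single UE. This lowers no rate. Conversely, a split with rates $\mathbf c\ge\mathbf r$ gives $P_u(\mathbf r,\mathbf w)\le P_u(\mathbf c,\mathbf w)=p_i$. ∎

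### B. Optimal Power Split and Pairing

Fix $\mathbf w=\mathbf w(\boldsymbol\rho)$ and write $\mathbf d_u=(d_j)_{j\in u}$. By the explicit formulas above, $P_u(\mathbf d_u/x,\mathbf w)$ decreases continuously and strictly from $\infty$ to $0$ on $x>0$. Hence there is a unique $\tau_u>0$ with

$$
P_u(\mathbf d_u/\tau_u,\mathbf w)=p_i. \tag{8}
$$

For a single UE, it is $\tau_{\{j\}}=d_j/\log(1+p_i/w_j)$.

**Theorem 1.** *The infimum in (5) is attained, and*

$$
f_i(\boldsymbol\rho)=\min_{\mathcal M}\Big(\sum_{u\in\mathcal M}\tau_u+\sum_{j\text{ unpaired in }\mathcal M}\tau_{\{j\}}\Big)>0. \tag{9}
$$

*Proof.* Take an allocation with selection $\mathcal M$. An unpaired UE $j$ needs a share of at least $\tau_{\{j\}}$. The UEs of a pair $u\in\mathcal M$ use the total share $x=x_{\{\oplus\}}+x_{\{\ominus\}}+x_u>0$. RBs used by one of them alone correspond to the splits $(p_i,0)$ and $(0,p_i)$ of the pair. So the rate vectors of all three parts satisfy $P_u\le p_i$. By Jensen's inequality, so does their mean weighted by the shares. By (3), this mean is at least $\mathbf d_u/x$. Thus $P_u(\mathbf d_u/x,\mathbf w)\le p_i$, that is, $x\ge\tau_u$.

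Conversely, by (8) and Lemma 1, the share $x_u=\tau_u$ alone meets the demands of a group $u$. So the sum in (9) is the least load for each of the finitely many $\mathcal M$. ∎

Minimizing (9) amounts to finding a maximum weight matching in the graph $(\mathcal J_i,\mathcal U_i)$ with edge weights $\tau_{\{j\}}+\tau_{\{h\}}-\tau_{\{j,h\}}$. This takes polynomial time [9].

Each root is found by one bisection. Pairing raises neither UE's rate, and orthogonal allocation is always available, so $\tau_{\{j,h\}}$ lies between $\max\{\tau_{\{j\}},\tau_{\{h\}}\}$ and $\tau_{\{j\}}+\tau_{\{h\}}$. Therefore $b$ steps per pair determine all roots, and hence $f_i$, within a factor $1+2^{-b}$.

## VI. Multi-cell Load Optimization

### A. Comparing Two Interference Levels

**Lemma 2.** *Let $\boldsymbol\rho,\boldsymbol\rho'\ge\mathbf 0$ and $t\ge1$. If $\mathbf w(\boldsymbol\rho')\le t\,\mathbf w(\boldsymbol\rho)$, then $\mathbf f(\boldsymbol\rho')\le t\,\mathbf f(\boldsymbol\rho)$.*

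*Proof.* Take an optimal allocation of cell $i$ at $\boldsymbol\rho$, and let $\mathbf c$ be the rate vector of one of its groups $u$. By (P2) and then (P1),

$$
P_u\big(\mathbf c/t,\mathbf w(\boldsymbol\rho')\big)\le t\,P_u\big(\mathbf c/t,\mathbf w(\boldsymbol\rho)\big)\le P_u\big(\mathbf c,\mathbf w(\boldsymbol\rho)\big)\le p_i.
$$

By Lemma 1, the group can have rates at least $\mathbf c/t$ at $\boldsymbol\rho'$. Keep the pairs and multiply every share by $t$. Then (3) holds at $\boldsymbol\rho'$, and the load is $tf_i(\boldsymbol\rho)$. ∎

### B. Feasibility, Optimality, and Convergence

Write $\mathbf f^k$ for the $k$-fold composition of $\mathbf f$. For a positive vector $\boldsymbol\rho^*$, define

$$
\|\mathbf v\|_*=\max_{i}\frac{|v_i|}{\rho_i^*},\qquad
\kappa=\max_j\frac{w_j(\boldsymbol\rho^*)-w_j(\mathbf 0)}{w_j(\boldsymbol\rho^*)}. \tag{10}
$$

Thus $\kappa$ is the largest ratio of interference to interference plus noise over all UEs. Since $\sigma^2>0$, we have $\kappa<1$.

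**Theorem 2.** *If $\mathbf f$ has no fixed point, then MinF is infeasible and the iterates $\mathbf f^k(\boldsymbol\rho)$ are unbounded for every $\boldsymbol\rho\ge\mathbf 0$. Otherwise the fixed point $\boldsymbol\rho^*$ is unique and positive, and the following hold.*

1. *(Convergence) $\|\mathbf f(\boldsymbol\rho)-\boldsymbol\rho^*\|_*\le\kappa\,\|\boldsymbol\rho-\boldsymbol\rho^*\|_*$ for every $\boldsymbol\rho\ge\mathbf 0$.*
2. *(Feasibility) MinF is feasible if and only if $\boldsymbol\rho^*\le\bar{\boldsymbol\rho}$.*
3. *(Optimality) In that case $\boldsymbol\rho^*$, with any allocations attaining $\mathbf f(\boldsymbol\rho^*)$, is optimal. If $F$ is strictly monotone, no other load is optimal.*

*Proof.* Lemma 2 with $t=1$ shows that $\mathbf f$ is monotone. Let $\mathbf a_k=\mathbf f^k(\mathbf 0)$. By induction, $\mathbf a_k$ is nondecreasing in $k$, $\mathbf a_k\le\mathbf f^k(\boldsymbol\rho)$ for all $\boldsymbol\rho\ge\mathbf 0$, and

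$$
\mathbf a_k\le\boldsymbol\rho\quad\text{whenever}\quad\mathbf f(\boldsymbol\rho)\le\boldsymbol\rho. \tag{11}
$$

The condition in (11) holds for every fixed point and, by (5), for every achievable load. If $(\mathbf a_k)$ is unbounded, then neither exists and all sequences of iterates are unbounded. This is the first case of the theorem.

Otherwise, let $\boldsymbol\rho^*=\lim_k\mathbf a_k\ge\mathbf f(\mathbf 0)>\mathbf 0$. Take any $\boldsymbol\rho\ge\mathbf 0$ and put $\delta=\|\boldsymbol\rho-\boldsymbol\rho^*\|_*$, so that $|\boldsymbol\rho-\boldsymbol\rho^*|\le\delta\boldsymbol\rho^*$. Since $w_j$ is affine with non-negative coefficients,

$$
|w_j(\boldsymbol\rho)-w_j(\boldsymbol\rho^*)|\le\delta\big(w_j(\boldsymbol\rho^*)-w_j(\mathbf 0)\big)\le\kappa\delta\,w_j(\boldsymbol\rho^*).
$$

Lemma 2 now gives

$$
(1-\kappa\delta)\,\mathbf f(\boldsymbol\rho^*)\ \le\ \mathbf f(\boldsymbol\rho)\ \le\ (1+\kappa\delta)\,\mathbf f(\boldsymbol\rho^*). \tag{12}
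$$

For the upper bound, take $t=1+\kappa\delta$. The lower bound is trivial if $\kappa\delta\ge1$. If $\kappa\delta<1$, exchange the two loads and take $t=1/(1-\kappa\delta)$.

Apply (12) to $\boldsymbol\rho=\mathbf a_k$ and let $k\to\infty$. Then $\delta\to0$, so $\mathbf a_{k+1}\to\mathbf f(\boldsymbol\rho^*)$, and hence $\mathbf f(\boldsymbol\rho^*)=\boldsymbol\rho^*$. With this, (12) is exactly claim 1. Since $\kappa<1$, claim 1 rules out a second fixed point.

By (11), every achievable $\boldsymbol\rho$ satisfies $\boldsymbol\rho^*\le\boldsymbol\rho\le\bar{\boldsymbol\rho}$. Conversely, if $\boldsymbol\rho^*\le\bar{\boldsymbol\rho}$, then $\boldsymbol\rho^*$ is achievable, because an optimal allocation of cell $i$ at $\boldsymbol\rho^*$ has load $f_i(\boldsymbol\rho^*)=\rho_i^*$. This proves claim 2 and shows that $\boldsymbol\rho^*$ is then the elementwise least achievable load. Claim 3 follows. ∎

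### C. The Algorithm and Its Scope

M-Cell [1] computes $\boldsymbol\rho^{(k)}=\mathbf f(\boldsymbol\rho^{(k-1)})$ from any $\boldsymbol\rho^{(0)}\ge\mathbf 0$. Whenever the fixed point exists, Theorem 2 gives

$$
\|\boldsymbol\rho^{(k)}-\boldsymbol\rho^*\|_*\le\kappa^k\,\|\boldsymbol\rho^{(0)}-\boldsymbol\rho^*\|_*.
$$

For a feasible instance, replacing $\boldsymbol\rho^*$ by $\bar{\boldsymbol\rho}$ in (10) bounds $\kappa$ in advance. The factor can be conservative when interference dominates noise. If $\boldsymbol\rho^{(0)}=\mathbf 0$, the instance is infeasible exactly when some iterate violates the load limit.

The following two remarks are not needed for the proof.

*Remark 1 (intermediate results of [1]).* For $\alpha>1$, the noise term gives $\mathbf w(\alpha\boldsymbol\rho)\le t\,\mathbf w(\boldsymbol\rho)$ for some $t\in[1,\alpha)$. Lemma 2 then yields $\mathbf f(\alpha\boldsymbol\rho)<\alpha\mathbf f(\boldsymbol\rho)$, so $\mathbf f$ is an SIF [1, Theorem 4]. Also, enlarging a share preserves (3), so $\boldsymbol\rho$ is achievable exactly when $\mathbf f(\boldsymbol\rho)\le\boldsymbol\rho\le\bar{\boldsymbol\rho}$. By monotonicity, $\mathbf f(\boldsymbol\rho)$ is then achievable too [1, Theorem 5].

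*Remark 2 (the model of [3]).* Theorem 2 holds with the same proof when groups have any size and may overlap, with or without a load limit. Order a group so that $0=w_0<w_1\le\dots\le w_K$, and let $Q_j=q_1+\dots+q_j$ with $Q_0=0$. The SIC rates satisfy $Q_j+w_j=e^{r_j}(Q_{j-1}+w_j)$. Unrolling this recursion gives

$$
Q_K=\sum_{j=1}^K(w_j-w_{j-1})\big(e^{r_j+\dots+r_K}-1\big)=P_u(\mathbf r,\mathbf w).
$$

So Lemma 1 holds, with the remaining power given to UE $K$, and Lemma 2 follows as before. From Theorem 1, the proof of Theorem 2 uses only that (5) is attained and positive. Attainment now follows from compactness: the splits lie in simplices, the shares may be bounded by the load of an orthogonal allocation, and (3) is a closed condition. Positivity follows from $d_j>0$.

## VII. Conclusions

The fixed-point theorem for load-coupled NOMA follows from the convexity, monotonicity, and homogeneity of the power needed for given rates. Within a cell, convexity shows that a selected pair never needs orthogonal RBs, which leaves one scalar equation per pair. Across cells, the three properties give the comparison in Lemma 2, and the noise term turns that comparison into a contraction toward the least achievable load.

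## References

[1] L. You, D. Yuan, L. Lei, S. Sun, S. Chatzinotas, and B. Ottersten, "Resource optimization with load coupling in multi-cell NOMA," *IEEE Trans. Wireless Commun.*, vol. 17, no. 7, 2018. arXiv:1708.05281.

[2] L. You, L. Lei, D. Yuan, S. Sun, S. Chatzinotas, and B. Ottersten, "A framework for optimizing multi-cell NOMA: Delivering demand with less resource," in *Proc. IEEE GLOBECOM*, 2017. arXiv:1712.03757.

[3] L. You and D. Yuan, "A note on decoding order in user grouping and power optimization for multi-cell NOMA with load coupling," arXiv:1909.08651.

[4] I. Siomina and D. Yuan, "Analysis of cell load coupling for LTE network planning and optimization," *IEEE Trans. Wireless Commun.*, vol. 11, no. 6, 2012.

[5] R. D. Yates, "A framework for uplink power control in cellular radio systems," *IEEE J. Sel. Areas Commun.*, vol. 13, no. 7, 1995.

[6] B. Lemmens and R. Nussbaum, *Nonlinear Perron–Frobenius Theory*. Cambridge University Press, 2012.

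[7] H. R. Feyzmahdavian, M. Johansson, and T. Charalambous, "Contractive interference functions and rates of convergence of distributed power control laws," *IEEE Trans. Wireless Commun.*, vol. 11, no. 12, 2012. arXiv:1201.3740.

[8] T. Piotrowski and R. L. G. Cavalcante, "The fixed point iteration of positive concave mappings converges geometrically if a fixed point exists: Implications to wireless systems," *IEEE Trans. Signal Process.*, vol. 70, 2022. arXiv:2110.11055.

[9] J. Edmonds, "Maximum matching and a polyhedron with 0,1-vertices," *J. Res. Nat. Bur. Standards*, vol. 69B, 1965.

[10] D. N. C. Tse, "Optimal power allocation over parallel Gaussian broadcast channels," in *Proc. IEEE ISIT*, 1997.

[11] P. P. Bergmans and T. M. Cover, "Cooperative broadcasting," *IEEE Trans. Inf. Theory*, vol. 20, no. 3, 1974.
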